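\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\def\sD{{\mathfrak D}} \def\sH{{\mathfrak H}} \def\sM{{\mathfrak M}}
\def\dC{{\mathbb C}}   \def\dR{{\mathbb R}}
\def\cE{{\mathcal E}}  \def\cH{{\mathcal H}}  \def\cL{{\mathcal L}}
\def\cT{{\mathcal T}}  \def\cV{{\mathcal V}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Squares of symmetric operators and singular measures]
{Squares of symmetric operators and supports of singular measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arlinski\u{\i} proved that maximal dissipative operators give rise to families
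$\{\cT_z\}_{\IM z>0}$ of closed densely defined symmetric operators for which
$\dom\cT_z^2$ is (I) a core of $\cT_z$, (II) dense but not a core,
(III) non-zero but not dense, or (IV) zero. We give a short proof in which all four
cases come from the Dirichlet operator $-d^2/dx^2+i\mu$ on $(0,1)$, where $\mu$ is
a singular measure. The case is determined by the support of $\mu$: a null set, a
nowhere dense set of positive measure, a proper subset with interior points, or the
whole interval.

His criteria for these cases, including those for an arbitrary closed densely
defined symmetric operator, are derived from the Riesz representation theorem.
\end{abstract}
\maketitle

\section{Introduction}

Let $S$ be a closed operator with dense domain in a complex Hilbert space
$\sH\ne\{0\}$. According to the size of $\dom S^2$, exactly one of four cases takes
place:
\begin{enumerate}
\item[(I)] $\dom S^2$ is a core of $S$;
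\item[(II)] $\dom S^2$ is dense in $\sH$ without being a core of $S$;
\item[(III)] $\dom S^2$ is neither $\{0\}$ nor dense in $\sH$;
\item[(IV)] $\dom S^2=\{0\}$.
\end{enumerate}
The lemma below tells them apart. Its first part is \cite[Lemma 1.1]{Arl24}; the
second part is a sharper form of \cite[Theorem 10.1]{Arl24}.

\begin{lemma}\label{basic}
Let $\lambda$ be a point of regular type of $S$, that is, let $S-\lambda I$ be
bounded below. Put
\[
\sM_\lambda:=\ran(S-\lambda I),\qquad \sD_\lambda:=\sM_\lambda\cap\dom S.
\]

{\rm(1)} $(S-\lambda I)\dom S^2=\sD_\lambda$. In particular, $\dom S^2=\{0\}$ if
and only if $\sD_\lambda=\{0\}$, and $\dom S^2$ is a core of $S$ if and only if
$\sD_\lambda$ is dense in $\sM_\lambda$.

{\rm(2)} $S^*-\bar\lambda I$ maps $\dom S^*\cap(\sM_\lambda\ominus\sD_\lambda)$
bijectively onto $(\dom S^2)^\perp$.
\end{lemma}

\begin{proof}
(1) A vector $f\in\dom S$ lies in $\dom S^2$ exactly when
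$(S-\lambda I)f\in\dom S$. Moreover, $S-\lambda I$ is an isomorphism of $\dom S$,
with the graph norm, onto the closed subspace $\sM_\lambda$.

(2) For $h\in\sH$ the functional $(S-\lambda I)f\mapsto(f,h)$ is bounded on
$\sM_\lambda$. So there is a unique $w\in\sM_\lambda$ with
\[
((S-\lambda I)f,w)=(f,h)\qquad\forall f\in\dom S.
\]
This says that $S^*-\bar\lambda I$ maps $\dom S^*\cap\sM_\lambda$ bijectively onto
$\sH$, taking $w$ to $h$. By (1), $h\perp\dom S^2$ if and only if
$w\perp\sD_\lambda$.
\end{proof}

For symmetric operators, case (IV) was discovered by Na\u{\i}mark \cite{Nai}, and
Chernoff \cite{Che} found an explicit semibounded example. Schm\"udgen \cite{Sch}
made a systematic study of the domains of powers, which includes examples of case
(II); see also \cite[Section 3]{GS}. Arlinski\u{\i} \cite{Arl23,Arl24} obtained
whole families of examples by the following scheme.

A closed densely defined operator $T$ in a Hilbert space $\cH$ is
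\textit{dissipative} if $\IM(Tf,f)\ge0$ on $\dom T$. It is \textit{maximal
dissipative} if, in addition, its resolvent set $\rho(T)$ meets the open lower
half-plane; $\rho(T)$ then contains this half-plane \cite[Theorem V.3.2]{Ka}.
Similarly, $T$ is \textit{maximal sectorial} with semi-angle $\alpha\in(0,\pi/2)$
if $|\IM(Tf,f)|\le\tan\alpha\,\RE(Tf,f)$ on $\dom T$ and $\rho(T)$ meets the open
left half-plane. A \textit{boundary pair} for a maximal dissipative $T$ consists of
a Hilbert space $\cE$ and a linear map $\Gamma:\dom T\to\cE$ with dense range such
that
\begin{equation}\label{green}
(Tf,g)-(f,Tg)=2i(\Gamma f,\Gamma g)\qquad\forall f,g\in\dom T.
\end{equation}
For $z\in\dC_+$ one sets
\begin{equation}\label{Tz}
J_zf:=\begin{bmatrix}f\\[1mm] -\dfrac{\Gamma f}{\sqrt{\IM z}}\end{bmatrix},\qquad
\cT_zJ_zf:=\begin{bmatrix}Tf\\[1mm] -\dfrac{\bar z\,\Gamma f}{\sqrt{\IM z}}\end{bmatrix},
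\qquad f\in\dom T.
\end{equation}
This defines an operator $\cT_z$ in $\cH\oplus\cE$ with $\dom\cT_z=J_z\dom T$.

The main result of \cite{Arl24}, Theorem 9.1 there, states that for each of the
cases (I)--(IV) one can choose $T$ so that all the operators $\cT_z$ are densely
defined and belong to that case, and that $\cT_z$ can be made nonnegative for
$0<\arg z<\pi-\alpha$ with any prescribed $\alpha\in(0,\pi/2)$. The proof uses
Cayley transforms, rigged spaces, Kre\u{\i}n's shorted operator, and theorems of
von Neumann and Schm\"udgen on operator ranges with zero intersection. The operator
$T$ is built separately for each case.

\textit{We prove this theorem with a single explicit construction}, namely
\[
T=-\frac{d^2}{dx^2}+i\mu\quad\text{in }L^2(0,1),\qquad \cE=L^2(\mu),
\]
where $\mu$ is a singular measure, for instance a sum of point masses. None of the
tools just listed is needed; the only theorem on operators or forms that we add is
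the Lax--Milgram lemma. Let $F$ be the support of $\mu$. It turns out that
$\dom\cT_z^2$ is a core exactly when $L^2(F)=\{0\}$, and is dense exactly when
$L^2(F)$ contains no non-zero continuous function on $(0,1)$. A Cantor set of
positive measure separates these two properties.

The existence theorem is proved in Sections \ref{scheme} and \ref{model}; see
Theorem \ref{main}. Section \ref{criteria}, which is not needed for it, recovers the
general criteria of \cite[Theorems 8.2(6)(II), 8.7 and 10.1]{Arl24}. No result of
\cite{Arl23,Arl24} is assumed. Other results of \cite{Arl24}, such as those on
dissipative extensions of non-densely defined operators and on ``clones'', are not
treated here.

The scheme \eqref{Tz} and the statements of Sections \ref{scheme} and
\ref{criteria} are essentially due to Arlinski\u{\i}. Sectorial forms with a
suitably singular imaginary part were used by Arlinski\u{\i} and Tretter
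\cite[Section 3]{AT} to obtain $\dom T\cap\dom T^*=\{0\}$; their construction relies
on von Neumann's theorem. Schr\"odinger operators with measure potentials are
classical (see \cite{ET,KM}), and so is the fact that singular measures produce
singular quadratic forms (see \cite{Kos,Sim}). What we add is the use of these
operators in \eqref{Tz}, the classification in Theorem \ref{support}, and the direct
proofs of the criteria.

\medskip
\textit{Notations}

Inner products are linear in the first argument, $\dC_+$ is the open upper
half-plane, and $P_\sM$ is the orthogonal projection onto a closed subspace $\sM$.
We write $\sM\ominus\sD$ for $\sM\cap\sD^\perp$ and identify $\cH$ with
$\cH\oplus\{0\}$. For a Borel set $G\subseteq(0,1)$, $|G|$ is its Lebesgue measure
and $L^2(G)$ is the subspace of functions in $L^2(0,1)$ vanishing a.e.\ outside $G$.

\section{The symmetric operators $\cT_z$ and their squares}\label{scheme}

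Let $T$ be maximal dissipative in $\cH\ne\{0\}$, with a boundary pair
$\{\cE,\Gamma\}$. By \eqref{green}, $\IM(Tf,f)=\|\Gamma f\|^2$. Denote by $\cL_T$
the set of all $w\in\cH$ for which there is a constant $c$ such that
\begin{equation}\label{LT}
|(Tf,w)|^2\le c\,\bigl(\|f\|^2+\|\Gamma f\|^2\bigr)\qquad\forall f\in\dom T.
\end{equation}

\begin{proposition}\label{squares}
For every $z\in\dC_+$ the operator $\cT_z$ is closed and symmetric, and
\begin{equation}\label{form}
(\cT_zJ_zf,J_zf)=\RE(Tf,f)+\cot(\arg z)\,\|\Gamma f\|^2,\qquad f\in\dom T.
\end{equation}
If $\cT_z$ is densely defined, then
\begin{enumerate}
\item $\dom\cT_z^2=\{0\}$ if and only if $\ker\Gamma=\{0\}$;
\item $\dom\cT_z^2$ is a core of $\cT_z$ if and only if $\ker\Gamma$ is dense in
$\cH$;
\item $\dom\cT_z^2$ is dense if and only if $\cL_T\cap(\ker\Gamma)^\perp=\{0\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
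The left side of \eqref{form} equals $(Tf,f)+\bar z\|\Gamma f\|^2/\IM z$, and the
imaginary parts of the two terms cancel. This proves \eqref{form} and the symmetry.
From
\[
(\cT_z-\bar zI)J_zf=(T-\bar zI)f\oplus0
\]
we get $\ran(\cT_z-\bar zI)=\cH$. Thus $\cT_z-\bar zI$ is bounded below and has
closed range, so $\cT_z$ is closed.

Clearly $\cH\cap\dom\cT_z=\ker\Gamma$. If $\cT_z$ is densely defined, then
$\cH\cap\dom\cT_z^*=\cL_T$, because $(\cT_zJ_zf,w\oplus0)=(Tf,w)$ and $\|J_zf\|^2$
is equivalent to $\|f\|^2+\|\Gamma f\|^2$. Now apply Lemma \ref{basic} with
$S=\cT_z$ and $\lambda=\bar z$.
\end{proof}

\section{Maximal dissipative operators generated by singular measures}\label{model}

\subsection{The operator $T$ and its boundary pair}
Let $\mu\ne0$ be a finite positive Borel measure on $(0,1)$, singular with respect
to Lebesgue measure, and let $m$ be its total mass. Put $\cH=L^2(0,1)$ and
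$\cE=L^2(\mu)$; the inner product and norm of $\cE$ will carry the subscript $\mu$.
Let $\cV$ be the Sobolev space $H^1_0(0,1)$ with the norm $\|f'\|$. Its elements are
continuous functions satisfying $\sup|f|\le\|f'\|$, whence
\begin{equation}\label{sob}
\|f\|\le\|f'\|,\qquad \|f\|_\mu^2\le m\|f'\|^2,\qquad f\in\cV.
\end{equation}
So the form
\[
\tau[f,v]:=(f',v')+i(f,v)_\mu
\]
is bounded on $\cV$, and $\RE\tau[f,f]=\|f'\|^2$. For such a form the Lax--Milgram
lemma \cite{LM} says that every bounded antilinear functional on $\cV$ is
$\tau[f,\cdot\,]$ for a unique $f\in\cV$, and every bounded linear functional is
$\tau[\,\cdot,v]$ for a unique $v\in\cV$.

Let $\dom T$ consist of those $f\in\cV$ for which there is a (necessarily unique)
vector $Tf\in\cH$ with
\begin{equation}\label{defT}
(Tf,v)=\tau[f,v]\qquad\forall v\in\cV.
\end{equation}
For $f\in\dom T$ let $\Gamma f$ be the function $f$ viewed as an element of
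$L^2(\mu)$.

\begin{proposition}\label{pair}
The operator $T$ is maximal dissipative and maximal sectorial with semi-angle
$\arctan m$, $\ran T=\cH$, and $\{\cE,\Gamma\}$ is a boundary pair for $T$. All the
operators $\cT_z$, $z\in\dC_+$, are densely defined.
\end{proposition}

\begin{proof}
By the Lax--Milgram lemma $T$ maps $\dom T$ bijectively onto $\cH$. Since
\begin{equation}\label{numrange}
(Tf,f)=\|f'\|^2+i\|f\|_\mu^2,\qquad f\in\dom T,
\end{equation}
\eqref{sob} gives $\|f\|\le\|f'\|\le\|Tf\|$. Hence $T$ is closed and $\rho(T)$
contains a neighbourhood of $0$. If a functional $\tau[\,\cdot,v]$ vanishes on
$\dom T$, then $v\perp\ran T$ by \eqref{defT}, so $v=0$. Therefore $\dom T$ is dense
in $\cV$, and hence in $\cH$. The assertions about $T$ now follow from \eqref{sob}
and \eqref{numrange}, and \eqref{green} follows from \eqref{defT}.

Let $\nu=dx+\mu$. The space $\cV$ contains $C_c^\infty(0,1)$, so it is densely and
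continuously embedded in $L^2(\nu)$. Thus $\dom T$ is dense in $L^2(\nu)$. Because
$dx$ and $\mu$ are mutually singular, $f\mapsto f\oplus f$ is a unitary map of
$L^2(\nu)$ onto $\cH\oplus\cE$. Consequently $\{f\oplus\Gamma f:f\in\dom T\}$ is
dense in $\cH\oplus\cE$. It follows that $\ran\Gamma$ is dense in $\cE$ and that
$J_z\dom T$ is dense in $\cH\oplus\cE$.
\end{proof}

\subsection{The four cases}

\begin{theorem}\label{support}
Let $F$ be the support of $\mu$ in $(0,1)$ and let $z\in\dC_+$. The operator $\cT_z$
belongs to case
\begin{enumerate}
\item[\rm(I)] if and only if $|F|=0$;
\item[\rm(II)] if and only if $|F|>0$ and $F$ contains no interval;
\item[\rm(III)] if and only if $F$ contains an interval and $F\ne(0,1)$;
\item[\rm(IV)] if and only if $F=(0,1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $U$ be the open set $(0,1)\setminus F$. We claim that
\begin{equation}\label{sandwich}
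C_c^\infty(U)\subseteq\ker\Gamma\subseteq L^2(U),\qquad
C_c^\infty(0,1)\subseteq\cL_T\subseteq\cV.
\end{equation}

If $f\in C_c^\infty(U)$, then $\tau[f,v]=(-f'',v)$ for all $v\in\cV$, so
$f\in\dom T$ and $\Gamma f=0$. If $f\in\ker\Gamma$, then $f$ is continuous and
vanishes $\mu$-a.e., so it vanishes on $F$.

If $w\in C_c^\infty(0,1)$, then $(Tf,w)=-(f,w'')+i(\Gamma f,w)_\mu$, which gives
\eqref{LT}. If $w\in\cL_T$, then by \eqref{LT} and \eqref{sob} the functional
$f\mapsto(Tf,w)$ is bounded in the norm of $\cV$. Hence there is $v\in\cV$ with
$(Tf,w)=\tau[f,v]=(Tf,v)$ for all $f\in\dom T$. As $\ran T=\cH$, we get $w=v$. This
proves \eqref{sandwich}.

By the first two inclusions, the closure of $\ker\Gamma$ is $L^2(U)$ and
$(\ker\Gamma)^\perp=L^2(F)$. So $\ker\Gamma=\{0\}$ if and only if $U$ is empty, and
$\ker\Gamma$ is dense if and only if $|F|=0$.

If $F$ contains an interval, a bump function supported there is a non-zero element
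of $\cL_T\cap L^2(F)$. If it does not, then $U$ is dense in $(0,1)$. In that case
every $w\in\cL_T\cap L^2(F)$ is continuous and vanishes a.e.\ on the dense open set
$U$, so $w=0$. Proposition \ref{squares} completes the proof.
\end{proof}

We can now prove \cite[Theorem 9.1]{Arl24}.

\begin{theorem}\label{main}
Fix $\alpha\in(0,\pi/2)$ and one of the cases {\rm(I)--(IV)}. In every
infinite-dimensional separable complex Hilbert space there is a maximal dissipative
operator $T$, maximal sectorial with semi-angle $\alpha$, such that the operators
\eqref{Tz} have the following properties:
\begin{enumerate}
\item for every $z\in\dC_+$ the operator $\cT_z$ is closed, densely defined and
symmetric, and belongs to the chosen case;
\item $\cT_z$ is nonnegative whenever $0<\arg z\le\pi-\alpha$.
\end{enumerate}
\end{theorem}

\begin{proof}
By unitary equivalence we may work in $L^2(0,1)$. In the four cases let $F$ be,
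respectively, a Cantor set of measure zero in $(0,1)$, a Cantor set of positive
measure in $(0,1)$, the interval $[\frac13,\frac23]$, and the interval $(0,1)$.
Choose a dense sequence $\{x_n\}$ in $F$ and put
\[
\mu=\tan\alpha\,\sum_{n=1}^\infty2^{-n}\delta_{x_n}.
\]
This is a singular measure with support $F$ and mass $m=\tan\alpha$. Propositions
\ref{squares} and \ref{pair} and Theorem \ref{support} give (1) and the properties
of $T$. If $\arg z\le\pi-\alpha$, then $\cot(\arg z)\ge-\cot\alpha$, and
\eqref{form}, \eqref{numrange} and \eqref{sob} yield
\[
(\cT_zJ_zf,J_zf)\ge\|f'\|^2-\cot\alpha\,\|f\|_\mu^2\ge0.\qedhere
\]
\end{proof}

\begin{remark}
{\rm(1)} We have $\|J_zf\|^2\le(1+m/\IM z)\|Tf\|^2$ and
$\|Tf\|\le\|\cT_zJ_zf\|$. So $0$ is a point of regular type of $\cT_z$, and both
deficiency indices equal the codimension of $\ran(\cT_z-\bar zI)=\cH$, which is
$\dim\cE$. They are infinite in all four examples above.

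{\rm(2)} The linear manifold $C_c^\infty(U)$ is invariant under $\cT_z$ and dense in
$\ker\Gamma$. Hence $(\cT_z-\bar zI)^{-1}C_c^\infty(U)$ lies in the domain of every
power of $\cT_z$ and, by Lemma \ref{basic}, is dense in $\dom\cT_z^2$ for the graph
norm of $\cT_z$. Thus Theorem \ref{support} stays true if $\dom\cT_z^2$ is replaced
by $\dom\cT_z^n$ for any $n\ge2$, or by $\bigcap_n\dom\cT_z^n$.
\end{remark}

\section{Criteria for arbitrary dissipative and symmetric operators}\label{criteria}

Let $T$ again be any maximal dissipative operator in $\cH\ne\{0\}$, with a boundary
pair $\{\cE,\Gamma\}$. The form $\IM(Tf,f)=\|\Gamma f\|^2$ is called
\textit{singular} if every $f\in\dom T$ is the limit in $\cH$ of vectors
$f_n\in\dom T$ with $\Gamma f_n\to0$. The next theorem turns Proposition
\ref{squares} into the criteria (a)--(c) of \cite[Introduction]{Arl24}.

\begin{theorem}\label{dictionary}
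Let $z\in\dC_+$. The operator $\cT_z$ is densely defined if and only if the form
$\IM(Tf,f)$ is singular. In that case
\[
\ker\Gamma=\dom T\cap\dom T^*,\qquad
\cL_T=\ran\bigl(\IM(T^*-iI)^{-1}\bigr)^{1/2}.
\]
Consequently, $\dom\cT_z^2$ is zero, respectively a core of $\cT_z$, if and only if
$\dom T\cap\dom T^*$ is zero, respectively dense, and $\dom\cT_z^2$ is dense if and
only if
\[
(\dom T\cap\dom T^*)^\perp\cap\ran\bigl(\IM(T^*-iI)^{-1}\bigr)^{1/2}=\{0\}.
\]
\end{theorem}

\begin{proof}
Singularity means that the closure of $\dom\cT_z$ contains $\dom T\oplus\{0\}$. If
it does, then it also contains $\{0\}\oplus\ran\Gamma$, and so equals
$\cH\oplus\cE$. The converse is obvious.

If $\Gamma g=0$, then $g\in\dom T^*$ by \eqref{green}. Conversely, for
$g\in\dom T\cap\dom T^*$ the identity \eqref{green} reads
\[
(f,T^*g-Tg)=2i(\Gamma f,\Gamma g)\qquad\forall f\in\dom T.
\]
Take $f=g-g_n$, where $g_n\to g$ and $\Gamma g_n\to0$. In the limit, $\Gamma g=0$.

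Put $Q=\IM(T^*-iI)^{-1}$. Every $h\in\cH$ has the form $h=(T+iI)f$ with
$f\in\dom T$, and
\[
(Qh,h)=\IM(h,(T+iI)^{-1}h)=\IM(h,f)=\|f\|^2+\|\Gamma f\|^2.
\]
Since $(h,w)=(Tf,w)+i(f,w)$, a vector $w$ lies in $\cL_T$ if and only if
$|(h,w)|\le c\|Q^{1/2}h\|$ for some $c$ and all $h\in\cH$. By the Riesz theorem,
applied to the functional $Q^{1/2}h\mapsto(h,w)$, this holds if and only if
$w\in\ran Q^{1/2}$. The remaining assertions follow from Proposition \ref{squares}.
\end{proof}

The last theorem contains \cite[Theorem 10.1]{Arl24}, where $S$ is symmetric with
infinite deficiency indices and $\lambda\in\dC\setminus\dR$.

\begin{theorem}\label{arbitrary}
Let $S$ be a closed densely defined operator in $\sH\ne\{0\}$ and let $\lambda$ be a
point of regular type of $S$. Then $S$ belongs to case {\rm(II)}, respectively
{\rm(III)}, if and only if $\sM_\lambda\cap\dom S$ is neither $\{0\}$ nor dense in
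$\sM_\lambda$ and the linear manifold
\[
P_{\sM_\lambda}(\dom S^*)\cap
\bigl(\sM_\lambda\ominus(\sM_\lambda\cap\dom S)\bigr)
\]
is zero, respectively non-zero. In particular, if either condition holds for one
point of regular type, then it holds for all of them.
\end{theorem}

\begin{proof}
By Lemma \ref{basic}(1), the condition on $\sM_\lambda\cap\dom S$ says that $S$ is
in case (II) or (III). Since
$\sM_\lambda^\perp=\ker(S^*-\bar\lambda I)\subseteq\dom S^*$, we have
$P_{\sM_\lambda}(\dom S^*)=\sM_\lambda\cap\dom S^*$. By Lemma \ref{basic}(2), the
displayed manifold is therefore zero if and only if $\dom S^2$ is dense.
\end{proof}

\end{document}
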